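# Supersolid order of two-dimensional soft-core bosons at general filling, a rigorous study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the integer-current model of soft-core bosons on the square lattice, with on-site and nearest neighbor repulsion, in which a supersolid was found numerically. We prove that its zero temperature phase diagram contains an open region with checkerboard order, a superfluid stiffness and off-diagonal long-range order. The region reaches every offset charge $1/4<q_0<3/4$, so neither half filling nor particle-hole symmetry is needed. We also determine its boundary asymptotically for large Josephson coupling.

---

Whether a Bose system can be a crystal and a superfluid at once is an old question. For lattice bosons mean-field theory says that it can [1,2]. Van Otterlo and Wagenblast [3] tested this with Monte Carlo simulations of a Josephson junction array. On lattices of up to $12\times12$ islands they found both kinds of long-range order (LRO), at offset charges $q_0=0.5$ and $0.4$. Later work found that a strong nearest neighbor repulsion favors this supersolid [4], and studied its transition to the superfluid by the renormalization group [5]. Apparent supersolids of related models, however, turned out to be phase-separated mixtures [6].

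On the rigorous side, condensation is known for half-filled hard-core bosons in a staggered potential [7], and a recent preprint obtains it for the dilute hard-sphere gas [8]. Neither result involves a spontaneous density wave. We know of no published proof that the model of Ref. [3] has a supersolid phase. In this letter we give one. It covers an interval of offset charges that contains both simulated values, and it does not use spatial reflection positivity, which is unavailable at general $q_0$.

The model is the one simulated in Ref. [3]. Integer currents $J=(J^1,J^2,J^\tau)$ live on the links of a periodic $L\times L\times L_\tau$ lattice with sites $x=(i,\tau)$ and volume $\Omega$. The temporal component is the boson number, and

$$Z=\sum_{\nabla\cdot J=0}\exp\Big[-\frac1{2\kappa}\big(J-\bar q,\,A(J-\bar q)\big)\Big],\qquad \kappa=\sqrt{K/8}.\tag{1}$$

Here $K$ is proportional to the Josephson coupling. The field $\bar q$ equals $q_0$ on temporal links and $0$ on spatial links. The operator $A$ is $1$ on spatial links and $U_{ij}=\delta_{ij}+u\,\delta_{\langle ij\rangle}$ on temporal links, with $u=U_1/U_0$. Stability requires $\epsilon=1-4u>0$.

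With $\sigma_x=(-1)^{i_1+i_2}$, the superfluid density and structure factor are

$$\rho_s=\frac1\Omega\Big\langle\Big(\sum_xJ^1_x\Big)^2\Big\rangle,\qquad S_\pi=\Big\langle\Big(\frac1{L^2}\sum_i\sigma_iJ^\tau_{i,0}\Big)^2\Big\rangle.\tag{2}$$

The one-body density matrix is $Z_{ij}/Z$, where $Z_{ij}$ is the sum (1) with a unit source at $(i,0)$ and a unit sink at $(j,0)$.

To describe the phase diagram, put $w=(\cos k_1+\cos k_2)^2/4$ and

$$G_0=\int\frac{d^2k}{(2\pi)^2}\frac1{\sqrt{(1-w)(2-w)}},\qquad \zeta=e^{-2\pi^2\kappa G_0},\qquad r=\frac{\epsilon}{8\pi^2\kappa\zeta},\qquad \xi=\epsilon^{-1/2}.\tag{3}$$

The number $\zeta$ is the fugacity of a phase slip on one island.

**Theorem.** *Let $\mathcal Q$ be a compact set of pairs $(q_0,r)$ with $r>0$. Let $L\to\infty$ with $L\le L_\tau\le L^2$, both being multiples of $\lceil2\xi\rceil!$. For all sufficiently large $K$ the following bounds hold in this limit, uniformly on $\mathcal Q$. The symbol $o(1)$ refers to $K\to\infty$.*

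*(i) $\rho_s\ge(1-o(1))\kappa$, and $Z_{ij}/Z\ge1-O(1/\kappa)$ for all $i,j$.*

*(ii) If $r<-\cos2\pi q_0$ on $\mathcal Q$, then $S_\pi\ge c$, with $c>0$ independent of $K$.*

*(iii) If $r>-\cos2\pi q_0$ on $\mathcal Q$, then $S_\pi=o(1)$. If $r>1$ on $\mathcal Q$, then $S_\pi\to0$ at fixed $K$.*

Parts (i) and (ii) give a supersolid in an open set of the three parameters $(K,u,q_0)$.

The mechanism is simple. A staggered charge $t$ costs an action $\epsilon t^2/2\kappa$ per site, and phase slips add $-2\zeta\cos2\pi q_0\cos2\pi t$. The sum is a double well exactly when $r<-\cos2\pi q_0$. The difficulty lies in the Peierls argument. The tension of a domain wall is exponentially small, the broken symmetry is a lattice translation, and the gapless phonon couples the two sides of a wall by an interaction that is not absolutely summable. Lemmas 3 and 4 deal with these problems.

Several tools are borrowed. The treatment of the integer constraint as a dilute gas goes back to Polyakov and to Göpfert and Mack [9]. The proof of (i) follows ideas of Fröhlich and Spencer [10]. Coarse-grained contours near a mean-field limit are used as in Ref. [11], and the averaging over two opposite displacements is adapted from Ref. [12].

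Below, $c$, $O(\cdot)$, $\lesssim$ and $\asymp$ involve constants that depend only on $\mathcal Q$. A subscript $M$ allows dependence on an integer $M$ introduced later, and $\tilde O$ allows a power of $\kappa$. We fix $M$ first, then take $K$ large, and then $L$. We write

$$\zeta_1=\zeta^{0.51},\qquad\zeta_2=\zeta^{1.01},\qquad\beta=\xi/\kappa\asymp\zeta\xi^3\to\infty .$$

Note that $\xi^{\pm1}=\tilde O(\zeta^{\mp1/2})$.

First we determine the energies of vortex loops. Let $p=(k_1,k_2,\omega)$ and $\Pi=(\pi,\pi,0)$. Identifying translation invariant operators with their symbols, we have

$$\lambda=4-2\cos k_1-2\cos k_2,\quad\nu=2-2\cos\omega,\quad U=\epsilon+u(8-\lambda),\quad\mathcal L=U\lambda+\nu .$$

Let $\mathcal C$ be the space of real divergence-free currents with zero mean. On $\mathcal C$ the quadratic form $A/\kappa$ defines a Gaussian with covariance $\kappa C$, where

$$C=\mathrm{curl}^T\,\mathsf M^{-1}\mathrm{curl},\qquad\mathsf M=\mathrm{curl}\,A\,\mathrm{curl}^T .$$

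At each $p$ there is a transverse and a longitudinal mode. On these $\mathsf M$ has the eigenvalues $\lambda+\nu$ and $\mathcal L$, both at most $12$.

For a link field $m$, the components of its curl are $B=\nabla_1m^2-\nabla_2m^1$ and $E_a=\nabla_am^\tau-\nabla_\tau m^a$, $a=1,2$. The longitudinal part of $E$ obeys $|E_L|^2=|E|^2-\nu|B|^2/\lambda$. Therefore

$$(m,Cm)=\int_p\Big(\frac{|B|^2}\lambda+\frac{|E_L|^2}{\mathcal L}\Big)=\int_p\frac{|E|^2+U|B|^2}{\mathcal L}.\tag{4}$$

A finitely supported integer $m$, modulo gradients, is a configuration of vortex loops. We call it *charged* if $e(m)=\sum_x\sigma_xm^\tau_x\neq0$, and *neutral* otherwise. The elementary phase slip $m^0$ is the unit field on one temporal link.

**Lemma 1.** *Let $u=1/4$ and $G(m)=(m,Cm)$ on $\mathbb Z^3$. Then $G(m^0)=G_0$ and $4/5\le G_0<1.18$. Every $m$ with nonzero curl has $G\ge5/8$. Every charged $m$ has $G\ge G_0+0.08$, unless it is $\pm m^0$ up to a translation and a gradient.*

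*Proof.* Here $\mathcal L=4(1-w)+\nu\le8$, and $-\mathcal L$ generates a random walk that preserves the sublattice. So $g=\mathcal L^{-1}$ has nonnegative entries and does not couple the sublattices. By (4), $G(m^0)=4g(0)$, which equals $G_0$ after the $\omega$ integral. Jensen's inequality gives $g(0)\ge1/5$.

By convexity, $(2-w)^{-1/2}\le1-(1-2^{-1/2})(1-w)$. Moreover $\int(1-w)^{1/2}\ge\int(1-w)=3/4$, and Watson's integral [13] is $\int(1-w)^{-1/2}=\Gamma(1/4)^4/4\pi^3<1.394$. Hence $G_0<1.394-0.219<1.18$.

If $B=0$, a gradient removes the spatial components of $m$, and $E=\nabla m^\tau$. In each time slice, every row and column that meets the support contributes at least $2$ to $\|E\|^2$. So either $m=\pm m^0$, or $\|E\|^2\ge6$ and $G\ge3/4$.

If $B\ne0$, note that $B$ sums to zero in each slice. A nonzero slice contributes at least $1/2$ to $\int|B|^2/\lambda$. For $\|B\|^2\ge4$ this follows from $\lambda\le8$. For $\|B\|^2=2$ the contribution is the resistance between two sites of $\mathbb Z^2$, which is at least $1/2$. Two nonzero slices thus give $G\ge1$. With one nonzero slice, $|B|^2$ is independent of $\omega$, and $\|E\|^2\ge2$ because $B$ must appear and disappear. The first form of (4) then gives

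$$G\ge\tfrac18\|E\|^2+\tfrac34\int|B|^2/\lambda\ge\tfrac58 .$$

Finally let $m$ be charged. Restrict $E_1$ and $E_2$ to the two sublattices. This gives four integer functions $\chi$, each with sum $\pm e(m)\ne0$, and $G=\sum(\chi,g\chi)+(B,UgB)$. The energy $(\chi,g\chi)$ is $g(0)$ if $\|\chi\|^2=1$. It is at least $2g(0)>3/8$ if $\|\chi\|^2=2$, since the two signs agree, and at least $3/8$ if $\|\chi\|^2\ge3$. So $G\ge3g(0)+3/8\ge G_0+0.08$ unless all four functions are unit charges. In that last case $B=0$ forces $m=\pm m^0$, while $B\neq0$ adds $(B,UgB)\ge\frac1{32}\|\nabla(\sigma B)\|^2\ge\frac18$. ∎

Next we replace the integer currents by a smooth real field. Put $N=2\lceil\kappa^4\rceil$ and split $C=C_<+C_>$, with

$$C_<=\mathrm{curl}^Tg_N\,\mathrm{curl},\qquad g_N=\frac1{12}\sum_{n<N}(1-\mathsf M/12)^n\ge\frac1{12}.$$

The kernel $g_N$ has range $O(N)$. Both eigenvalues of $\mathsf M$ are at least $c\min(|p|,|p-\Pi|)^2$, so the entries of $C_>\ge0$ are $O(N^{-1/2})$. In particular $\kappa C_>$ has variance $o(1)$ on each link.

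The mean $W$ of $J$ is a constant field that labels the winding sectors, and $W^\tau=\rho$ is the density. The weight (1) factorizes into a function of $W$ and a function of $J-W$. Let $\mathbb E$ denote the average over a Gaussian field $\eta$ with mean $W$ and covariance $\kappa C_>$. Gaussian convolution and Poisson summation give, for $b\in\mathcal C$,

$$\sum_{J\text{ in sector }W}e^{-(J-W-b,\,A(J-W-b))/2\kappa}=\text{const}\cdot\mathbb E\,\Theta(\eta+b),\tag{5}$$

$$\Theta(\eta)=\sum_m e^{-2\pi^2\kappa(m,C_<m)+2\pi i(m,\eta)}\ \propto\sum_{J\text{ in sector }W}e^{-(J-\eta,\,C_<^{-1}(J-\eta))/2\kappa}.\tag{6}$$

The first sum in (6) contains one integer $m$ for each value of the curl. The constants do not depend on $W$. The terms of the second sum define a positive joint law for $J$ and $\eta$.

Let $m_x$ be the translate of $m$ by $x$, and let $|m|=\|m\|_1+\mathrm{diam}(\{0\}\cup\mathrm{supp}\,m)$.

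**Lemma 2.** *As $L\to\infty$, $\log\Theta-V\to0$ uniformly in $\eta$, where $V=\sum_xV_x$ and*

$$V_x(\eta)=2\zeta'\cos2\pi\eta^\tau_x+\sum_mv_m\cos2\pi(m_x,\eta),\qquad\zeta'=(1+o(1))\zeta.\tag{7}$$

*The $m$ are integer fields, and for each fixed $j$*

$$\sum_{m\ \rm neutral}|v_m||m|^j\lesssim\zeta_1,\qquad\sum_{m\ \rm charged}|v_m||m|^j\lesssim\zeta_2.\tag{8}$$

*Proof.* Split $v=\mathrm{curl}\,m$ into polymers, joining plaquettes that lie within the range of $g_N$. The terms of $\Theta$ factorize, with weights of modulus $|z(v)|=e^{-2\pi^2\kappa(v,g_Nv)}\le e^{-\pi^2\kappa\|v\|^2/6}$.

We use the Kotecký–Preiss theorem [14]. Its hypothesis is that $\sum_{v'}|z(v')|e^{2\|v'\|^2}\le\|v\|^2$ for each polymer $v$, the sum being over polymers incompatible with $v$. The logarithm of the partition function is then an absolutely convergent sum over clusters. The clusters incompatible with $v$ contribute at most $\|v\|^2$ in absolute value, even with an extra factor $e^{\|v'\|^2}$ for each of their polymers.

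At most $\tilde O(1)^n$ polymers with $\|v\|^2=n$ contain a given plaquette. Thus the hypothesis holds even for the weights $|z|^{1/100}$, and we may extract a factor $\prod|z|^{0.99}$ from every cluster.

Apply the theorem to the polymers with $\|v\|^2\le L^{1/2}$, which are contractible. Larger polymers, and clusters of total size above $L^{1/2}$, change $\log\Theta$ by $O(\Omega e^{-L^{1/2}})$. The total vorticity of each remaining cluster is the curl of an integer $m$, with $|m|$ polynomial in $N$ and in the cluster size. We choose these $m$ covariantly under translations and pair $m$ with $-m$. This gives the form (7).

If $\|v\|^2\ge24$, then $(v,g_Nv)\ge2$. If $\|v\|^2<24$, then $(v,g_Nv)=G(m)+O(N^{-1/2}+N^2\epsilon)=G(m)+o(1/\kappa)$. The single polymers $\pm m^0$ therefore give the first term of (7). By Lemma 1, the extracted factor is at most $\zeta^{0.52}$ for any cluster. It is at most $\zeta^{1.04}$ for any other charged polymer and for any cluster of two or more polymers. This proves (8). ∎

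We use $e^V$ in place of $\Theta$ from now on, which changes probabilities by a factor tending to $1$. By (8), $|V|/\Omega$, $\|\nabla V\|_\infty$ and the norm of the Hessian $V''$ are all $O(\zeta_1)$. The sector weight contains the factor $\exp[-(1+4u)\Omega(\rho-q_0)^2/2\kappa]$. Hence $|\rho-q_0|\le\zeta^{1/5}$ with probability tending to $1$.

Completing squares in (6) and (5) gives, for any link field $f$,

$$\Big|\log\langle e^{(f,J-\eta)}\mid\eta\rangle-\tfrac\kappa2(f,C_<f)\Big|\le1+\tilde O(\zeta_1)\|f\|_1,\tag{9}$$

$$\langle e^{(f,J-W)}\rangle_W=e^{\kappa(f,Cf)/2}\;\mathbb E\,\Theta(\eta+\kappa Cf)\big/\mathbb E\,\Theta(\eta).\tag{10}$$

By (9), if $\|f\|_1\le1$ and $\|f\|_2\to0$ as $L\to\infty$, then $(f,J-\eta)$ has mean square $o(1)$.

We can now prove part (i). Write $W^1=n/(LL_\tau)$ with integer $n$, so that $\rho_s=\langle n^2\rangle/L_\tau$. Fix the other windings, and let $\pi(n)$ be the law of $n$. The second derivative of $\log\mathbb Ee^V$ with respect to $W^1$ is at least $-O(\zeta_1)\Omega$. Hence

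$$\pi(n)\,\pi(n-2)\ge e^{-\delta}\pi(n-1)^2,\qquad\delta=\big(1/\kappa+O(\zeta_1)\big)/L_\tau .$$

The ratio $\pi(n-1)/\pi(n)$ therefore has variance at most $e^\delta-1$. Its covariance with $n$ is $1$. The Schwarz inequality gives $\mathrm{Var}\,n\ge1/(e^\delta-1)$, which is the bound on $\rho_s$.

For $Z_{ij}$, let $\gamma$ be the unit current along a shortest path between the sources. Let $\tilde\gamma$ minimize $(\cdot,A\,\cdot)$ on $\gamma+\mathcal C$. The constant part of $\tilde\gamma$ has squared norm $O(1/L_\tau)$. Its other Fourier components have squared modulus $O(1/\mathcal L)$ and vanish at $k=0$. Thus $\|\tilde\gamma\|^2=O(1)$.

Apply (5) to $J-\gamma$ with $b=\tilde\gamma-\gamma$. Since $V$ is periodic under integer shifts, we obtain, up to a factor tending to $1$,

$$Z_{ij}/Z=e^{-(\tilde\gamma,A\tilde\gamma)/2\kappa}\Big\langle e^{-(\tilde\gamma,A(W-\bar q))/\kappa+V(\eta+\tilde\gamma)-V(\eta)}\Big\rangle .$$

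The same formula with $-\tilde\gamma$ gives $Z_{ji}/Z$, and $Z_{ji}=Z_{ij}$ by time reflection. Multiply the two formulas and apply Jensen's inequality. The linear terms cancel, and $V(\eta+\tilde\gamma)+V(\eta-\tilde\gamma)-2V(\eta)\ge-O(\zeta_1)$. Thus $Z_{ij}/Z\ge e^{-O(1/\kappa)}$, which completes (i).

To study the crystalline order we separate the soft staggered mode from the phonon. Define

$$Fm=\tfrac18\sum_a\nabla_a^TE_a,\qquad S=(1-\mathcal L/12)^{N/2},\qquad\mathcal F=F^TS\sigma,$$

$$\mathcal D=-u\Delta_{\rm space}-\tfrac18\Delta_\tau,\qquad\mathcal H=\epsilon+\mathcal D,\qquad C_X=C_>-\mathcal F\mathcal H^{-1}\mathcal F^T .$$

The operator $\sigma\mathcal H\sigma$ has symbol $U+\nu/8$. The transverse part of $C_X$ is that of $C_>$. Its longitudinal part is $S^2F^TF$ times

$$\frac{64}{\lambda\mathcal L}-\frac1{U+\nu/8}=\frac{(8-\lambda)\big((8+\lambda)U+\nu\big)}{\lambda\mathcal L\,(U+\nu/8)}\ge0.\tag{11}$$

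So $C_X\ge0$, and its temporal component vanishes at $p=\Pi$.

Use (11) near $\Pi$ and the last form of (4) elsewhere. They show that derivatives of order $j$ of the symbol of $C_X$ are bounded by $\tilde O(1)[\,|p|^{-j}+(\xi^{-1}+|p-\Pi|)^{-j}]$. Cut the symbol smoothly into dyadic pieces of width $2^{-n}$, around $0$ for all $n\geq0$ and around $\Pi$ for $2^n\le\xi$. In the norm $\|\mathcal K\|_{(j)}=\sum_z(1+|z|)^j|\mathcal K(z)|$, each piece is $\tilde O(2^{nj})$. For the pieces around $0$, each lattice difference gains a factor $2^{-n}$.

Let $T_y$ be translation by $y$, and $T$ the unit translation in direction $1$. Summing the pieces gives

$$\begin{gathered}\|(T_y-1)C_X\|_{(0)}=\tilde O(1)\quad\text{for }|y|\lesssim\xi,\\ \|(T-T^{-1})C_X\|_{(1/2)}=\tilde O(\xi^{1/2}),\qquad\|(T+T^{-1}-2)C_X\|_{(1)}=\tilde O(\xi).\end{gathered}\tag{12}$$

These bounds, and (15) below, pass from $\mathbb Z^3$ to the torus by periodization.

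A scalar field $H$ enters the terms of (7) through

$$(m_x,\mathcal FH)=\sigma_x\sum_zf_m(z)H(x+z),\qquad f_m=\sigma SFm,\qquad\sum_zf_m(z)=\theta\,e(m),\tag{13}$$

where $\theta=S(\Pi)=1-o(1)$. The kernel $S$ is a probability distribution of range $O(N)$. Hence $\|f_{m^0}\|_1\le1$ and $\|f_m\|_1\lesssim|m|$. For neutral $m$ we can write $f_m=\nabla^Tf'_m$ with $\|f'_m\|_1=\tilde O(|m|^2)$. The neutral terms are larger than the phase-slip term, but they depend only on the gradient of $H$.

Now fix a large integer $M$, and let $\ell$ be the even integer nearest to $\xi/M$. The *coarse sites* are the points $a\in\ell\mathbb Z^3$. The *cell* of $a$ is $a+[0,\ell)^3$. We tile the torus with *cubes* of $M^3$ cells.

Let $\mathcal I$ be multilinear interpolation from the coarse sites. Put $C_c=(\ell^3\epsilon+\ell\mathcal D)^{-1}$, with $\mathcal D$ acting on the coarse lattice. Jensen's inequality, applied to the values and gradients of an interpolated field, gives $\mathcal I^T\mathcal H\mathcal I\le C_c^{-1}$. Therefore $R=\mathcal H^{-1}-\mathcal IC_c\mathcal I^T\ge0$. Also, $R$ annihilates constants. We may thus write

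$$\eta=W+X+\mathcal F(h+\mathcal I\varphi).\tag{14}$$

Under $\mathbb E$, the fields $X,h,\varphi$ are independent centered Gaussians with covariances $\kappa C_X$, $\kappa R$, $\kappa C_c$. The interacting measure is obtained by weighting with $e^{V(\eta)}$.

We need two standard consequences of the local central limit theorem [15] for $g^{(n)}=(n^{-2}+\mathcal D)^{-1}$ on $\mathbb Z^3$. First, $|\nabla^jg^{(n)}(z)|\lesssim(1+|z|)^{-1-j}e^{-c|z|/n}$ for $j\le2$. Second, $n\,g^{(n)}(ny)$ converges to a Yukawa kernel, locally uniformly in $y\ne0$.

Here $\xi\mathcal H^{-1}=\xi g^{(\xi)}$ and $\xi C_c=(\xi/\ell)g^{(\xi/\ell)}$, so both kernels have the same scaling limit. Define $[\mathcal K]=\sum_z(1+|z|/\xi)^3\sup_x|\mathcal K(x,x+z)|$. For $\mathcal K=\mathcal H^{-1}$ or $R$ we obtain

$$[\mathcal K]\lesssim\xi^2,\qquad[\nabla\mathcal K]\lesssim\xi,\qquad[\nabla\mathcal K\nabla^T]\lesssim\log\xi,\qquad[R]\le\delta_M\xi^2,\tag{15}$$

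where $\delta_M\to0$ as $M\to\infty$. The last bound follows by dominated convergence. We take $\delta_M\ge1/M$.

The next lemma says that $\varphi$ is smooth and that the rest of the density, $\Xi=(X+\mathcal Fh)^\tau$, is small.

**Lemma 3.** *Fix $\rho$, and let $\Lambda$ be a union of $n$ cubes. There is a constant $c_0$, independent of $M$, such that outside an event of probability $e^{-c_M\beta n}$*

$$\sum_{x\in\Lambda}|\Xi_x|\le c_0\delta_M|\Lambda|,\qquad\sum_{\langle aa'\rangle\subset\Lambda}\big(|\varphi_a-\varphi_{a'}|-c_0/M\big)_+\le n/M^2.\tag{16}$$

*Moreover $\langle\varphi_a^4\rangle=O(1)$.*

*Proof.* In each sector, run the stationary Langevin dynamics whose mobility is the Gaussian covariance. Duhamel's formula couples the interacting fields to Gaussian copies $X^\circ,h^\circ,\varphi^\circ$:

$$X=X^\circ+\kappa C_XY,\qquad h=h^\circ+\kappa R\mathcal F^TY,\qquad\varphi=\varphi^\circ+\kappa C_c\mathcal I^T\mathcal F^TY.\tag{17}$$

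Here $Y$ is an average of values of $\nabla V$. By (8) and (13), $\|Y\|_\infty=O(\zeta_1)$ and $\mathcal F^TY=Y_0+\nabla^TY_1$, with $\|Y_0\|_\infty=O(\zeta)$ and $\|Y_1\|_\infty=\tilde O(\zeta_1)$. Since $\kappa\zeta\xi^2=O(1)$, the kernel bounds give the following deterministic estimates for the drifts in (17).

- The drift of $\varphi$ is $O(1)$, and its coarse gradient is $O(1/M)$.
- The drift of $h$ is $O(\delta_M)$.
- The drift of $h+\mathcal I\varphi$ is $O(1)$, and its gradient is $o(1)$.
- The drift $d=\kappa(C_XY)^\tau$ varies by $o(1)$ over distances $O(\xi)$.

The Gaussian fields $\Xi^\circ$ and $\eta^{\circ\tau}-\rho$ have pointwise variance $o(1)$ and covariance at most $\kappa\xi^2$. The field $\varphi^\circ$ has covariance $O(M^3/\beta)$. By Gaussian concentration, outside probability $e^{-c_M\beta n}$, the first two have $\ell^1$ norm at most $\delta_M|\Lambda|$ on $\Lambda$ and its adjacent sites, and the third has $\ell^1$ norm at most $n/6M^2$ on $\Lambda$. This proves the claims about $\varphi$.

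It remains to bound $d$. This is not immediate, because $C_X$ is not absolutely summable. Let $b$ be a real field on temporal links. We claim that at fixed density

$$\big\langle e^{(b,U(J^\tau-\rho))/\kappa}\big\rangle\le2\exp\big[\|b\|_2^2/\kappa+O(\zeta_1)\|b\|_1\big].\tag{18}$$

If $b$ is independent of time, it is divergence-free. For $f=Ub/\kappa$ the shift $\kappa Cf$ is then $b$ minus its mean, and (18) follows from (10) and $U\le2$.

For general $b$, note that the transfer matrix in the time direction is positive semidefinite, because the Villain weight has a positive Fourier transform. Hölder's inequality for traces, the chessboard estimate [16] in time, bounds the left side of (18) by a geometric mean over $\tau$. The factor for $\tau$ is the same expectation with the slice $b(\cdot,\tau)$ repeated at all times. This proves (18).

By (9), the bound (18) also holds for $\eta$ in place of $J$, with prefactor $6$ and $\tilde O(\zeta_1)$. Choose $b=\pm\delta_M/2$ on each cube $Q\subset\Lambda$ and sum over the $2^n$ choices of sign. Outside probability $e^{-\beta n}$ we get

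$$\sum_Q\Big|\sum_{x\in Q}\big(U(\eta^\tau-\rho)\big)_x\Big|\le\delta_M|\Lambda| .$$

Since $U\sigma=\sigma(\epsilon-u\Delta_{\rm space})$, the drift of $h+\mathcal I\varphi$ contributes $o(1)$ to $U\eta^\tau$. Hence

$$U(\eta^\tau-\rho)=U(\eta^{\circ\tau}-\rho)+(1+4u)d+o(1).$$

As $d$ is constant on each cube up to $o(1)$, it follows that $\sum_\Lambda|d|=O(\delta_M)|\Lambda|$. Finally $\Xi=\Xi^\circ+d+O(\delta_M)$. ∎

A Peierls map reverses $\varphi$ on one side of a wall. This is not a symmetry unless that side is also translated by one lattice spacing. We now show that the translation is cheap.

Let $s=\pm1$ be a function of the coarse sites, extended to be constant on cells, and put

$$V^s=\sum_xV_x\big(W+X+\mathcal Fh+s_x\mathcal F\mathcal I\varphi\big).$$

**Lemma 4.** *If all sign changes of $s$ lie in $n$ cubes, then in every sector $\mathbb Ee^{V^s}\le e^{O(\delta_M)\beta n}\,\mathbb Ee^V$.*

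*Proof.* Let $D=\{x:s_x=-1\}$. It has $|\partial D|=O_M(n\xi^2)$ boundary links. For each $z$, the number of $x\in D$ with $x+z\notin D$ is at most

$$\min\big\{\,|z|_1|\partial D|,\ O\big(n(\xi+|z|)^3\big)\big\}.\tag{19}$$

Put $V_1=\sum_{x\in D}V_x$ and $V_2=\sum_{x\notin D}V_x$. Evaluate $V_k$ at $W+X_k+\mathcal FH_k$. Here $(X_1,X_2)$ and $(H_1,H_2)$ are independent centered Gaussian pairs, with marginal covariances $\kappa C_X$ and $\kappa\mathcal H^{-1}$. Denote their cross-covariances by $\kappa\mathcal K_X$ and $\kappa\mathcal K_H$, and let $\Phi(\mathcal K_X,\mathcal K_H)=\log\mathbb Ee^{V_1+V_2}$.

Taking $X_1=X_2$, $H_1=h-\mathcal I\varphi$ and $H_2=h+\mathcal I\varphi$ gives

$$\log\mathbb Ee^{V^s}=\Phi(C_X,\,2R-\mathcal H^{-1}).$$

On the other hand $T\mathcal F=-\mathcal FT$. Translating the argument of $V_1$ only translates $D$, which changes $V$ by $O(\zeta_1|\partial D|)=o(\beta n)$. For either sign, therefore,

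$$\log\mathbb Ee^V=\Phi(T^{\pm1}C_X,\,-T^{\pm1}\mathcal H^{-1})+o(\beta n).$$

We connect these expressions by linear interpolation of the cross-covariances, which preserves positivity. If a cross-covariance changes at rate $\mathcal K$, Gaussian integration by parts gives

$$\Phi'=\langle(\nabla V_1,\mathcal K\nabla V_2)\rangle,\tag{20}$$

where the gradients refer to the fields concerned.

First we change $\mathcal K_H$. The rate is $\kappa[2R+(T^{\pm1}-1)\mathcal H^{-1}]$. Insert (13) in (20), move one gradient onto the kernel for each neutral term, and use (8), (15) and the second bound in (19). For any $\mathcal K_X$, the change of $\Phi$ is at most

$$\kappa n\xi^3\Big\{O(\delta_M\zeta^2\xi^2)+\tilde O\big(\zeta\zeta_2\xi^2+\zeta\zeta_1\xi+\zeta_1^2\big)\Big\}=O(\delta_M)\beta n .$$

Next we change $\mathcal K_X$ from $C_X$ to $\frac12(T+T^{-1})C_X$. By (12), (20) and the first bound in (19), the cost is $\tilde O(\zeta_1^2\xi|\partial D|)=o(\beta n)$.

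Last we move from this midpoint to $T^{\pm1}C_X$, at rate $\mathcal K=\frac\kappa2(T-T^{-1})C_X$. The bound on (20) would now diverge logarithmically, so we compare the midpoint with the average of the two endpoints. Differentiating once more,

$$\begin{aligned}\Phi''={}&\mathrm{Var}(\nabla V_1,\mathcal K\nabla V_2)+\big\langle\mathrm{tr}\,V_1''\mathcal KV_2''\mathcal K^T\big\rangle\\&+\big\langle(\mathcal K\nabla V_2,V_1''\mathcal K\nabla V_2)+(\mathcal K^T\nabla V_1,V_2''\mathcal K^T\nabla V_1)\big\rangle .\end{aligned}$$

The variance is nonnegative. For any kernel $k\ge0$, (19) and Minkowski's inequality show that both

$$\sum_{x\in D,\,y\notin D}k(y-x)^2\qquad\text{and}\qquad\sum_{x\in D}\Big(\sum_{y\notin D}k(y-x)\Big)^2$$

are $O(|\partial D|\,\|k\|_{(1/2)}^2)$. Apply this to $k(z)=|(m_0,\mathcal Km'_z)|$ for each pair of terms of (7), and sum using (8) and (12). We obtain $\Phi''\ge-\tilde O(\zeta_1^2\xi|\partial D|)=-o(\beta n)$. So $\Phi$ at the midpoint exceeds the average of its endpoint values by at most $o(\beta n)$. The three steps together prove the lemma. ∎

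The coarse field sees the even potential

$$P(t)=\frac{t^2}2-\frac{2\kappa\zeta'}\epsilon\cos2\pi\rho\,\cos2\pi\theta t,\qquad\frac{2\kappa\zeta'}\epsilon=\frac{1+o(1)}{4\pi^2r},$$

and has the classical action

$$\mathcal E(\varphi)=\frac{\ell^3\epsilon}\kappa\Big[\frac{\xi^2}{2\ell^2}(\varphi,\mathcal D\varphi)+\sum_aP(\varphi_a)\Big],\qquad\frac{\ell^3\epsilon}\kappa=(1+o(1))\frac\beta{M^3}.$$

To make this precise, let $\Lambda$ consist of $O(n)$ cubes on which the first bound in (16) holds. Suppose that $\sum|\varphi_a-\varphi_{a'}|=O(nM^2)$ over the coarse bonds in $\Lambda$ and its adjacent cubes. Then for any $s$, the terms of $V^s$ with $x\in\Lambda$ add up to

$$V^0_\Lambda+2\zeta'\ell^3\cos2\pi\rho\sum_{a\in\Lambda}\cos2\pi\theta\varphi_a+O(\delta_M)\beta n,\tag{21}$$

where $V^0_\Lambda$ is the sum of the neutral terms at $\varphi=0$.

Indeed, in the first term of (7) we may replace $\eta^\tau_x$ by $\rho+s_x\sigma_x\theta\varphi_a$ on the cell of $a$. The total error is $O(\zeta\sum|\Xi|+\zeta\ell^3nM^2)=O(\delta_M)\beta n$. The sum over a cell then gives the product of cosines exactly, because $\ell$ is even. The neutral terms with $|m|\le\ell$ depend only on $\nabla\mathcal I\varphi$. They differ from their values at $\varphi=0$ by $\tilde O(\zeta_1\ell^2nM^2)=o(\beta n)$ in total. All remaining terms are $o(\zeta)$ per site by (8).

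We turn to part (ii), and fix a density with $|\rho-q_0|\le\zeta^{1/5}$. There are constants $t_0,\alpha>0$ such that $P'(t)\le-\alpha t$ on $[0,t_0]$. Fix an integer $n_0\ge2$ with $n_0^2\ge16/\alpha$.

Call a coarse site *bad* if $|\varphi_a|\le t_0/8$ or if it has a neighbor of opposite sign. A cube is bad if it contains a bad site. Join bad cubes that are at most $4n_0$ cubes apart, and call the connected components *contours*.

**Lemma 5.** *Let $M$ be large enough. Fix a set $\Gamma$ of $n$ cubes and a sign function $s$. Consider the event that $\Gamma$ is a union of contours, and that the sign changes of $s$ are exactly those of $\varphi$ within $\Gamma$. Its probability is at most $e^{-c_M\beta n}$.*

*Proof.* Let $\Lambda$ consist of the cubes within distance $n_0+2$ of $\Gamma$. By Lemma 3 we may assume (16) on $\Lambda$ together with its adjacent cubes. Then only $O(n/M)$ bonds there have $|\varphi_a-\varphi_{a'}|>2c_0/M$. So we can select $cn$ cubes of $\Gamma$, more than $2n_0+2$ cubes apart, with no such bond in them or their neighbors. Choose a bad site $a_*$ in each selected cube. There are $e^{O_M(n)}$ possible selections, and we fix one.

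First replace $\varphi$ by $s\varphi$. This leaves $|\varphi|$ unchanged and does not increase $\mathcal E$, since $s$ changes sign only across bonds where $\varphi$ does. The new field has constant sign on the box of radius $n_0M$ coarse spacings around each $a_*$, and on its neighboring sites.

On each box put $\chi=|\varphi|$ and

$$\psi(a)=t_0\prod_{j=1}^3\cos\frac{\pi(a-a_*)_j}{2n_0M\ell},\qquad\psi'=(\psi-\chi)_+,$$

with $\psi=0$ outside. Raise the modulus of the field from $\chi$ to $\chi+\psi'/2$, keeping its sign. Call the result $\tilde\varphi$. The map $\varphi\mapsto\tilde\varphi$ is injective, with Jacobian at least $e^{-O_M(n)}$.

We estimate the gain in one box. In its interior $\mathcal D\psi=\mu\psi$, with $\mu\le1.55/(n_0M)^2$. Write $\chi=\psi-\psi'+(\chi-\psi)_+$. The last two functions are nonnegative with disjoint supports, so $((\chi-\psi)_+,\mathcal D\psi')\le0$. The change of $\frac12(\chi,\mathcal D\chi)$ is therefore

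$$\tfrac12(\chi,\mathcal D\psi')+\tfrac18(\psi',\mathcal D\psi')\le\tfrac12\mu\,(\psi,\psi').$$

The bound on $P'$ gives $P(\chi+\psi'/2)-P(\chi)\le-\alpha\psi\psi'/8$. By the choice of $n_0$, the square bracket in $\mathcal E$ decreases by at least $\alpha(\psi,\psi')/16$.

Since $a_*$ is bad and the gradient near it is at most $2c_0/M$, we have $\chi(a_*)\le t_0/8$. On $cM^3$ sites around it, $\chi\le t_0/4$ and $\psi\ge t_0/2$. Thus $(\psi,\psi')\ge cM^3$, and altogether

$$\mathcal E(\tilde\varphi)\le\mathcal E(\varphi)-c\beta n,\qquad\text{with }c\text{ independent of }M.$$

Now compare $V$ at $\varphi$ with $V^s$ at $\tilde\varphi$, for the same $X$ and $h$. Outside $\Lambda$ the terms with $|m|\le\ell$ coincide. The longer terms differ in total by at most $O(n)\sum_{|m|>\ell}|v_m|(\xi+|m|)^3=o(\beta n)$. Inside $\Lambda$, formula (21) applies to both fields, because the gradient of $\psi$ is $O(1/M)$. Including the Gaussian weight of $\varphi$ and changing variables, we find

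$$\mathbb E\big[e^V;\ \text{event and (16)}\big]\le e^{O_M(n)-(c-O(\delta_M))\beta n}\;\mathbb Ee^{V^s}.$$

Apply Lemma 4, and choose $M$ so that the terms $O(\delta_M)$ total less than $c/2$. Since $\beta\to\infty$, the lemma follows. ∎

The rest of the Peierls argument is counting. Each coarse plaquette contains an even number of sign changes, and they all belong to one contour. Call a contour *small* if it fits in a box of side $L/4$. Its sign changes are then those of a function $s$ that equals $1$ outside its bounding box. The sign changes of all large contours together are those of the product of $\mathrm{sign}\,\varphi$ with these functions. Lemma 5 thus applies to each small contour and to the union of the large ones.

There are $e^{O_M(n)}$ pairs $(\Gamma,s)$ in which $\Gamma$ is a small contour of $n$ cubes whose bounding box contains a given site. There are also $e^{O_M(n)}$ pairs in which $\Gamma$ is a union of large contours. This is because each large contour has at least $cL/\xi$ cubes, while its position is one of only $\Omega\le L^4$.

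If there is no large contour, all coarse sites outside the bounding boxes are good and have the same sign. Summing over $n$, we obtain for any two coarse sites

$$\mathrm{Prob}\big(\varphi_a\varphi_{a'}\ge t_0^2/64\big)\ge1-e^{-c_M\beta}.\tag{22}$$

Together with the fourth moment bound, this shows that the space-time average $\bar\varphi$ satisfies $\langle\bar\varphi^2\rangle\ge t_0^2/65$.

Since $C_X^{\tau\tau}(\Pi)=0$ and $R$ annihilates constants, (14) gives $\Omega^{-1}\sum_x\sigma_x\eta^\tau_x=\theta\bar\varphi$ exactly. By (9), replacing $\eta$ by $J$ causes an error of mean square $o(1)$. Finally $S_\pi\ge\langle(\Omega^{-1}\sum_x\sigma_xJ^\tau_x)^2\rangle$ by the Schwarz inequality. This proves (ii).

Last we prove (iii). Let $f=\sigma/L^2$ on the temporal links of one time slice, so that $S_\pi=\langle(f,J)^2\rangle$.

If $r>-\cos2\pi q_0$ and $\rho$ is close to $q_0$, then $P(t)-P(0)\asymp t^2$. Hence $P(t)-P(t_1t)\ge ct^2$ for a small constant $t_1$. Apply Lemma 3 and (21) to the whole torus, with $n$ cubes and $s=1$, and use the map $\varphi\mapsto t_1\varphi$. Its Jacobian is $e^{-O_M(n)}$, and it lowers $\mathcal E$ by at least $c\beta n\,\overline{\varphi^2}$. So $\overline{\varphi^2}=O(\delta_M)$ with probability tending to $1$. The fourth moment bound, which is uniform in $\rho$, gives $\langle\overline{\varphi^2}\rangle=O(\delta_M)$.

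In $\Xi=\Xi^\circ+d+O(\delta_M)$ the slowly varying term $d$ has staggered average $o(1)$. Averaging over time slices and using (9), we find $S_\pi=O(\delta_M)+o(1)$. Since $M$ is arbitrary, $S_\pi=o(1)$.

Now let $r>1$, and let $b\in\mathcal C$. Since $U\ge\epsilon$, the first term of (7) contributes at most $(1+o(1))(b,Ab)/r\kappa$ to $|(b,V''b)|$. For the other terms we use

$$\sum_x(m_x,b)^2\le(b,Ab)\,\sup_p\,\hat m^*C\hat m .$$

By (11) and (13), the supremum is $\tilde O(|m|^4)$ for neutral $m$ and $\tilde O(|m|^2\xi^2)$ for charged $m$. Thus $|V''|\le\vartheta A/\kappa$ on $\mathcal C$, with a constant $\vartheta<1$.

We use the Brascamp–Lieb inequality [17]: if an action has Hessian at least $\mathcal A>0$, then $\mathrm{Var}\,\Psi\le\langle(\nabla\Psi,\mathcal A^{-1}\nabla\Psi)\rangle$ for every smooth $\Psi$. Since $C_>\le C$, it bounds the Hessian of $\log\mathbb Ee^{V(\eta+b)}$ in $b$ by

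$$\Big(\vartheta+\frac{\vartheta^2}{1-\vartheta}\Big)\frac A\kappa=\frac{\vartheta}{1-\vartheta}\,\frac A\kappa .$$

The gradient at $b=0$ vanishes on $\mathcal C$ by translation invariance. So (10) gives, for all real $t$,

$$\langle e^{t(f,J)}\rangle\le2\exp\Big[\frac{\kappa t^2(f,Cf)}{2(1-\vartheta)}\Big].$$

As $(f,Cf)\le1/(\epsilon L^2)$, we get $S_\pi=O(\kappa/\epsilon L^2)$. This completes the proof of the theorem. ∎

In conclusion, the current model of Ref. [3] has a supersolid phase at zero temperature, for every offset charge between $1/4$ and $3/4$. Its density is $q_0+o(1)$ and is not tied to a commensurate value. The bounds in (i) and (22) hold for every pair of sites, so the two orders do not belong to different regions of a phase-separated state. For large $K$ the checkerboard order parameter is of order one below the curve

$$1-4\,\frac{U_1}{U_0}=-8\pi^2\kappa\,e^{-2\pi^2G_0\kappa}\cos2\pi q_0$$

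and tends to zero above it, as summarized in Table I. At $q_0=1/2$ it vanishes identically beyond a factor $1+o(1)$ of this curve, so there the superfluid-supersolid transition is located to leading order.

The proof requires large $K$, and hence $U_1/U_0$ exponentially close to $1/4$. It does not reach the simulated ratio $0.2$, and it concerns the Villain form (1) rather than the continuous-time cosine Hamiltonian. The order of the transition and its critical exponents remain open.

| Region, for large $K$ | Superfluid density and off-diagonal LRO | Diagonal LRO |
|---|---|---|
| $0<r<-\cos2\pi q_0$ | present | $S_\pi\ge c>0$ |
| $r>\max(0,-\cos2\pi q_0)$ | present | $S_\pi\to0$ as $K\to\infty$ |
| $r>1$ | present | $S_\pi=0$ |

*Table I. Orders in the thermodynamic limit, for $(q_0,r)$ in compact subsets of each region.*

[1] H. Matsuda and T. Tsuneto, Suppl. Prog. Theor. Phys. **46**, 411 (1970); K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. **10**, 655 (1973).

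[2] E. Roddick and D. Stroud, Phys. Rev. B **48**, 16600 (1993).

[3] A. van Otterlo and K.-H. Wagenblast, Phys. Rev. Lett. **72**, 3598 (1994), cond-mat/9312034.

[4] A. van Otterlo, K.-H. Wagenblast, R. Baltin, C. Bruder, R. Fazio and G. Schön, Phys. Rev. B **52**, 16176 (1995).

[5] E. Frey and L. Balents, Phys. Rev. B **55**, 1050 (1997).

[6] G. G. Batrouni and R. T. Scalettar, Phys. Rev. Lett. **84**, 1599 (2000); P. Sengupta, L. P. Pryadko, F. Alet, M. Troyer and G. Schmid, Phys. Rev. Lett. **94**, 207202 (2005).

[7] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[8] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[9] A. M. Polyakov, Nucl. Phys. B **120**, 429 (1977); M. Göpfert and G. Mack, Commun. Math. Phys. **82**, 545 (1982).

[10] J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 411 (1982).

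[11] J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. **45**, 203 (1975); J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[12] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[13] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
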